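\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\fR}{\mathfrak R}

\begin{document}

\title[Regularity of restricted X-ray transforms]
{An elementary proof of the sharp Sobolev regularity of restricted X-ray transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ko, Lee, and Oh proved that the restricted X-ray transform associated with a
nondegenerate curve in $\R^d$ maps $L^p$ to $L^p_{1-1/p}$ for $1\le p<2d/(2d-1)$.
Their argument rests on the decoupling theorem of Bourgain, Demeter, and Guth.
We give a short, self-contained proof for all $d\ge2$, in which that theorem is
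replaced by Newton's identities and $L^2$ orthogonality.
\end{abstract}

\maketitle

\section{Introduction}
Let $I=[0,1]$, and let $\gamma:I\to\R^d$ be a smooth curve which is
\emph{nondegenerate}, that is,
\begin{equation}\label{nondeg}
\det\big(\gamma'(s),\dots,\gamma^{(d)}(s)\big)\neq0,\qquad s\in I.
\end{equation}
Fix nonzero functions $\psi\in C_c^\infty((0,1))$ and $\chi\in C_c^\infty((1,2))$.
Integration along the lines with directions $(\gamma(s),1)$ defines the restricted
X-ray transform
\[
\fR f(x,s)=\psi(s)\int f(x+t\gamma(s),t)\chi(t)\,dt,\qquad f\in\mathcal S(\R^{d+1}).
\]
(Any other compact interval reduces to $I$ by an affine change of $s$.)
We are concerned with the regularity of $\fR f$, measured by the norms
$\|u\|_{L^p_\alpha}=\|(1-\Delta)^{\alpha/2}u\|_p$.

On $L^2$ the operator gains $1/(2d)$ derivatives by van der Corput's lemma
(see \cite{GS}). The problem is harder for $p<2$. When $d=2$, Pramanik and Seeger
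\cite{PS06} obtained the optimal gain $1-1/p$ for $p$ near $1$ from Wolff's
inequality \cite{W}, and the theorem of Bourgain and Demeter \cite{BD} extends
their result to $p<4/3$. The case $d\ge3$ of the following theorem is the main
result of Ko, Lee, and Oh \cite{KLO}.

\begin{thm}\label{main}
Let $d\ge2$ and $1\le p<2d/(2d-1)$. Under the assumption \eqref{nondeg}, the estimate
\begin{equation}\label{sob}
\|\fR f\|_{L^p_\alpha(\R^{d+1})}\le C\|f\|_p
\end{equation}
is valid precisely when $\alpha\le1-1/p$.
\end{thm}

The proof in \cite{KLO}, the only one we know of for $d\ge3$, combines an induction
introduced in \cite{KLO2} with a decoupling inequality for conic sets. That
inequality is deduced, through \cite{BGHS}, from the sharp decoupling theorem for
the moment curve \cite{BDG} (see \cite{GLYZ} for a shorter proof of the latter).
The same theorem underlies the related work on restricted projections
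\cite{GGW,JO}.

In this paper we prove Theorem \ref{main} without quoting any decoupling or
square function theorem for curves or cones. We keep the induction of
\cite{KLO,KLO2} and change three things.

First, the induction does not need sharp decoupling. For the curve of degree $m$,
any power saving over the bound obtained by interpolating between $L^{2m}$ and
$L^\infty$ is enough. It also suffices to find this saving at one fixed scale, for
functions whose frequencies are as close to the moment curve as we please. In that
situation it follows from a count of roots of polynomials and a single splitting
into high and low frequencies (Lemmas \ref{overlap} and \ref{onestep}).
Second, we formulate the inductive statement in terms of Fourier supports alone,
for an arbitrary curve. Symbol classes, kernel estimates for oscillatory
integrals, and changes of frequency variables are then unnecessary.
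Third, we sum the dyadic pieces directly, without the sharp maximal function.

Several of the ideas are borrowed. The case $q=m$ of Lemma \ref{overlap} is a
qualitative form of the counting argument behind the $L^{2m}$ square function
estimate of \cite{GGPRY}. The high--low splitting comes from \cite{GSW,GMW}. The
passage from a curve to a cone by iteration is due to Pramanik and Seeger
\cite{PS07} (see also \cite{BD,BGHS}), and the exceptional sets in Section
\ref{sec:main} are those of \cite{PS06,PRS}. A different elementary route to
nonsharp decoupling, over $\mathbb Q_q$, is given in \cite{CHLMRY}.
None of these papers is used in the proofs, which rely only on textbook facts.

\smallskip
\noindent{\bf Organization.}
Section \ref{sec:loc} states the estimate at a fixed frequency and reduces it to
an inductive step, Proposition \ref{step}. Section \ref{sec:dec} contains the weak
decoupling inequality, from which the inductive step follows in Section
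\ref{sec:step}. Theorem \ref{main} is proved in Section \ref{sec:main}.

\smallskip
\noindent{\bf Notation.}
We fix an even $\beta\in C_c^\infty((-2,2))$ with $0\le\beta\le1$ and $\beta=1$ on
$[-1,1]$. For dyadic $r\le1$, $\cP(r)$ is the set of closed dyadic subintervals of
$I$ of length $r$, and $a_J$ is the left endpoint of $J$. We put
$\|\phi\|_{C^m}=\max_{0\le j\le m}\sup_I|\phi^{(j)}|$. In Sections
\ref{sec:loc}--\ref{sec:step}, the functions to be estimated are assumed to lie in
$L^1\cap L^\infty(\R^n)$, uniformly in any parameter, and the constants implied by
$\lesssim$ may depend on $n,m,p,B$ but not on the curve $G$.

\section{Estimates at a fixed frequency}\label{sec:loc}
Let $G:I\to\R^n$ be any smooth curve. To a frequency $\zeta\in\R^n$ we attach the
function
\[
\phi_\zeta(s)=\langle G(s),\zeta\rangle .
\]
For a measurable function $F$ on $\R^n\times I$, write $F_s=F(\cdot,s)$.
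The following takes the place of \cite[Theorem 2.3]{KLO}.

\begin{thm}\label{local}
Let $m\ge1$, $2m<p<\infty$, $B\ge2$, and $\delta>0$. Suppose that
\begin{equation}\label{hyp}
|\phi_\zeta(s)|\le\delta,\qquad
\max_{1\le j\le m}|\phi_\zeta^{(j)}(s)|\ge B^{-1},\qquad
\|\phi_\zeta\|_{C^{m+1}}\le B
\end{equation}
whenever $s\in I$ and $\zeta\in\supp\widehat{F_s}$. Then
\[
\Big\|\int_IF_s\,ds\Big\|_{L^p(\R^n)}\lesssim\delta^{1/p}\|F\|_{L^p(\R^n\times I)}.
\]
\end{thm}

\subsection{Cutoffs}
We call $\mu$ a \emph{cutoff} if it is the Fourier transform of a measure on $\R^n$
of total variation $\lesssim1$. Then $\mu(D)$ has norm $\lesssim1$ on every $L^p$.
Sums and products of boundedly many cutoffs are cutoffs. For a fixed
$h\in\mathcal S(\R)$, the function $h(\ell(\zeta))$ is a cutoff uniformly over
\emph{all} affine functions $\ell:\R^n\to\R$, by Fourier inversion in one variable.

By Auerbach's lemma, for any seminorm $\mathcal N$ on $\R^n$ there are linear forms
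$\ell_1,\dots,\ell_n$ with $\max_i|\ell_i|\le\mathcal N\le\sum_i|\ell_i|$. Taking
$\mathcal N(\zeta)=B^{-1}\|\phi_\zeta\|_{C^{m+1}}$ and $\omega=\prod_i\beta(\ell_i)$,
we obtain a cutoff such that
\begin{equation}\label{omega}
\omega(\zeta)=1\ \text{ if }\ \|\phi_\zeta\|_{C^{m+1}}\le B,\qquad
\omega(\zeta)=0\ \text{ if }\ \|\phi_\zeta\|_{C^{m+1}}\ge2nB.
\end{equation}
We also need a standard orthogonality principle (cf.\ \cite{TVV}).

\begin{lem}\label{orth}
Let $(X,\nu)$ be a finite measure space and $(\mu_s)_{s\in X}$ a measurable family
of cutoffs. If $\nu\{s:\mu_s(\zeta)\ne0\}\le\kappa$ for every $\zeta$, then for
$2\le p<\infty$
\[
\Big\|\int_X\mu_s(D)F_s\,d\nu\Big\|_p
\lesssim\kappa^{1/p}\nu(X)^{1-2/p}\Big(\int_X\|F_s\|_p^p\,d\nu\Big)^{1/p}.
\]
\end{lem}

\begin{proof}
For $p=2$ use Plancherel's theorem and the Cauchy--Schwarz inequality in $s$. On
$L^\infty$ the operator has norm $\lesssim\nu(X)$. Now apply the Riesz--Thorin theorem.
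\end{proof}

\subsection{The case $m=1$}
The cutoff
\[
\mu_s(\zeta)=\omega(\zeta)\,\beta\big(\phi_\zeta(s)/\delta\big)
\big(1-\beta(2B\phi'_\zeta(s))\big)
\]
equals $1$ on $\supp\widehat{F_s}$. Fix $\zeta$ with $\omega(\zeta)\neq0$, and divide
$I$ into $O(1)$ intervals on which $\phi_\zeta'$ varies by at most $1/(4B)$. If one of
them contains a point $s$ with $\mu_s(\zeta)\neq0$, then $|\phi'_\zeta|\ge1/(4B)$
throughout that interval, so its subset where $|\phi_\zeta|\le2\delta$ has length at
most $16B\delta$. Hence Lemma \ref{orth} applies with $\kappa\lesssim\delta$, and
Theorem \ref{local} holds for $m=1$. It remains to show the following.

\begin{prop}\label{step}
For $m\ge2$, the case $m-1$ of Theorem \ref{local} implies the case $m$.
\end{prop}

\section{A weak decoupling inequality}\label{sec:dec}
Fix $m\ge2$. Let $\Lambda(s,r,B)$ be the set of $\zeta\in\R^n$ such that
\[
|\phi_\zeta^{(j)}(s)|\le Br^{m-j}\quad(0\le j<m),\qquad
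|\phi^{(m)}_\zeta(s)|\ge B^{-1},\qquad
\|\phi_\zeta\|_{C^{m+1}}\le B.
\]
Taylor's theorem shows that
\begin{equation}\label{move}
\Lambda(s,r,B)\subset\Lambda(s',r,3B)\qquad\text{if }\ |s-s'|\le r\le 1/(2B^2).
\end{equation}

\begin{thm}\label{dec}
For $2m<p<\infty$ there is an $\eta>0$ with the following property. If $B\ge2$,
$r\le1$ is dyadic, and $\supp\widehat{F_J}\subset\Lambda(a_J,r,B)$ for
$J\in\cP(r)$, then
\begin{equation}\label{decineq}
\Big\|\sum_JF_J\Big\|_p\lesssim r^{-1+\frac{m+1}p+\eta}
\Big(\sum_J\|F_J\|_p^p\Big)^{1/p}.
\end{equation}
\end{thm}

This is the counterpart of \cite[(3.2)]{KLO}, where sharp decoupling enters that paper.

\subsection{Thin neighborhoods of the moment curve}
For an interval $U\subset I$ and $\epsilon\ge0$, set
\[
\Gamma_\epsilon(U)=\{(v,v^2,\dots,v^m):v\in U\}+[-\epsilon,\epsilon]^m.
\]

\begin{lem}\label{overlap}
Let $q\in\{m,m+1\}$ and let $R$ be a power of $2$. If $\epsilon>0$ is small enough,
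depending on $m$ and $R$, then each $y\in\R^m$ belongs to
$\Gamma_\epsilon(U_1)+\dots+\Gamma_\epsilon(U_q)$ for at most $(2q)^qR^{q-m}$ tuples
$(U_1,\dots,U_q)\in\cP(1/R)^q$.
\end{lem}

\begin{proof}
If finitely many compact sets have no common point, neither do their sufficiently
small neighborhoods. So it is enough to treat $\epsilon=0$.

Suppose $y_j=v_1^j+\dots+v_q^j$ for $1\le j\le m$, with $v_i\in U_i$. By Newton's
identities, $y$ determines the first $m$ elementary symmetric functions of
$v_1,\dots,v_q$. If $q=m$, it therefore determines $\prod_i(z-v_i)$. Each root lies
in at most two intervals, so there are at most $(2q)^q$ tuples.

If $q=m+1$, then $\prod_i(z-v_i)=P(z)-c$, where the polynomial $P$ of degree $q$
depends only on $y$, and $c\in\R$. The compact intervals $P(U_1),\dots,P(U_q)$ all
contain $c$, so they all contain the largest of their left endpoints, say $c'$.
As $c'=\min_UP$ for some $U\in\cP(1/R)$, there are at most $R$ possible values of
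$c'$. For each of them, every $U_i$ contains a root of $P-c'$, which leaves at most
$(2q)^q$ tuples.
\end{proof}

In the next lemma the saving is the factor $M^{-1}$ which appears when $q=m+1$.

\begin{lem}\label{onestep}
Let $q\in\{m,m+1\}$ and $p=2q$. Let $M\ge2$ be a power of $2$ and $K=M^{q+2}$.
There is an $\epsilon=\epsilon(m,M)\in(0,1/K)$ such that the following holds. If
$L=(\ell_1,\dots,\ell_m):\R^n\to\R^m$ is linear and
$L(\supp\widehat{F_J})\subset\Gamma_\epsilon(J)$ for $J\in\cP(1/K)$, then
\[
\Big\|\sum_JF_J\Big\|_p^p\le C_0M^{m-q}K^{p-m-1}\sum_J\|F_J\|_p^p,
\]
where $C_0\ge1$ depends only on $m$.
\end{lem}

\begin{proof}
In this proof the implied constants depend only on $m$. Put $R=K/M=M^{q+1}$, and take
$\epsilon\le1/(8R^2)$ as in Lemma \ref{overlap}. In particular, $\epsilon\le1/(8K)$.
Normalize $\sum_J\|F_J\|_p^p=1$ and set
\[
F_U=\sum_{J\subset U}F_J\quad(U\in\cP(1/R)),\qquad S=\sum_U|F_U|^2.
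\]
The map $L$ takes the Fourier support of $F_{U_1}\cdots F_{U_q}$ into
$\Gamma_\epsilon(U_1)+\dots+\Gamma_\epsilon(U_q)$. By Lemma \ref{overlap} and
Plancherel's theorem,
\[
\Big\|\sum_JF_J\Big\|_p^p=\Big\|\sum_{U_1,\dots,U_q}F_{U_1}\cdots F_{U_q}\Big\|_2^2
\lesssim R^{q-m}\|S\|_q^q.
\]
Since $R^{q-m}K^{q-1}=M^{m-q}K^{p-m-1}$, it suffices to show that
\begin{equation}\label{S}
\|S\|_q\lesssim K^{1-1/q}.
\end{equation}
Write $S=S_{\rm lo}+S_{\rm hi}$, where $S_{\rm lo}=\beta(4K\ell_1(D))S$.

\emph{The low part.} If $J$ and $J'$ are disjoint, then
$|\ell_1|\ge1/K-2\epsilon>1/(2K)$ on the Fourier support of
$F_J\overline{F_{J'}}$. Only equal or adjacent intervals therefore contribute to
$S_{\rm lo}$, and H\"older's inequality gives
\[
\|S_{\rm lo}\|_q\lesssim\sum_J\|F_J\|_p^2\le K^{1-1/q}.
\]

\emph{The high part.} Let $c_U$ be the center of $U$. For $v,v'\in U$ we have
\[
|v^2-v'^2-2c_U(v-v')|=|(v-c_U)^2-(v'-c_U)^2|\le1/(4R^2).
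\]
Thus $|\ell_2-2c_U\ell_1|\le1/(4R^2)+6\epsilon\le R^{-2}$ on the Fourier support of
$|F_U|^2$, and so
\[
S_{\rm hi}=\sum_U\mu_U(D)|F_U|^2,\qquad
\mu_U=\big(1-\beta(4K\ell_1)\big)\,\beta\big(R^2(\ell_2-2c_U\ell_1)\big).
\]
Where $\mu_U\neq0$ we have $|\ell_1|\ge1/(4K)$, hence
$|c_U-\ell_2/(2\ell_1)|\le4M/R$. At a given frequency this holds for at most $9M$
intervals $U$. Also $\sum_U\|F_U\|_p^p\le M^{p-1}$ by H\"older's inequality. Lemma
\ref{orth}, with counting measure and the exponent $q\ge2$, now yields
\[
\|S_{\rm hi}\|_q\lesssim M^{1/q}R^{1-2/q}M^{(p-1)/q}=M^2R^{1-2/q}=K^{1-1/q}.
\]
This proves \eqref{S}.
\end{proof}

\subsection{Proof of Theorem \ref{dec}}
We claim that, for every $B$, \eqref{decineq} holds when
\begin{equation}\label{even}
p=2q,\qquad q\in\{m,m+1\},\qquad \eta<\frac{q-m}{p(q+2)}.
\end{equation}
Thus any $\eta<0$ is allowed at $p=2m$, and some $\eta>0$ at $p=2m+2$. At $p=\infty$
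the triangle inequality gives $\eta=0$. The theorem follows from these three cases.
Indeed, with $\omega$ as in \eqref{omega}, the cutoff
\[
\mu_J(\zeta)=\omega(\zeta)\big(1-\beta(2B\phi_\zeta^{(m)}(a_J))\big)
\prod_{j=0}^{m-1}\beta\big(B^{-1}r^{j-m}\phi_\zeta^{(j)}(a_J)\big)
\]
equals $1$ on $\Lambda(a_J,r,B)$ and is supported in $\Lambda(a_J,r,2nB)$, so we can
apply the Riesz--Thorin theorem to the operator $(F_J)_J\mapsto\sum_J\mu_J(D)F_J$.

To prove the claim, let $\Theta=C_0M^{m-q}K^{p-m-1}$ be the constant in Lemma
\ref{onestep}. By \eqref{even} we can fix $M$ so large that
\begin{equation}\label{Theta}
1\le\Theta\le K^{p-m-1-p\eta}.
\end{equation}
This fixes $K$ and $\epsilon$. Fix also a dyadic $\sigma\le\epsilon/(10\,m!B^2)$.
From now on, constants may depend on $\sigma$, so we may suppose $r\le\sigma$.

By the triangle inequality, we may assume that all the intervals $J$ lie in a single
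$I_0\in\cP(\sigma)$. Next apply the cutoffs
$h(\sigma^{-1}\phi^{(m)}_\zeta(a_{I_0})-i)$, $i\in\mathbb Z$, where
$h\in C_c^\infty((-1,1))$ and $\sum_ih(\cdot-i)=1$. Only $O(B/\sigma)$ of them
contribute. We may therefore also assume that, for one number $c$ and all $\zeta$ in
the Fourier supports,
\begin{equation}\label{frozen}
|\phi_\zeta^{(m)}-c|\le2B\sigma\quad\text{on }I_0.
\end{equation}
Unless all the functions vanish, $|c|\ge B^{-1}-2B\sigma\ge1/(2B)$.

For a dyadic interval $V\subset I_0$ write $F_V=\sum_{J\subset V}F_J$. Suppose
$V=[a,a+\rho]$ with $\rho\ge r/\sigma$. Let $J\subset V$ and
$\zeta\in\supp\widehat{F_J}$. Taylor expansion at $a_J$ and \eqref{frozen} give
\[
\Big|\phi_\zeta^{(m-j)}(a)-c\,\frac{(a-a_J)^j}{j!}\Big|
\le\sum_{i=0}^{j-1}\frac{Br^{j-i}\rho^i}{i!}+2B\sigma\rho^j\le5B\sigma\rho^j,
\qquad1\le j\le m.
\]
Consequently, the linear forms
$\ell_j(\zeta)=j!\,c^{-1}(-\rho)^{-j}\phi_\zeta^{(m-j)}(a)$, which do not depend on
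$J$, satisfy
\[
\Big|\ell_j(\zeta)-\Big(\frac{a_J-a}\rho\Big)^j\Big|\le10\,m!B^2\sigma\le\epsilon.
\]
Divide $V$ into $K$ intervals $V'$ of length $\rho/K\ge r$. By the last inequality,
Lemma \ref{onestep} applies to the functions $F_{V'}$, and
\[
\|F_V\|_p^p\le\Theta\sum_{V'}\|F_{V'}\|_p^p.
\]
Starting from $I_0$, repeat this until the length drops below $r/\sigma$. The number
$N$ of steps satisfies $K^N\le1/r$, and each final interval contains at most
$1/\sigma$ intervals $J$. Hence, by \eqref{Theta},
\[
\|F_{I_0}\|_p^p\lesssim\Theta^N\sum_J\|F_J\|_p^p
\le r^{-(p-m-1-p\eta)}\sum_J\|F_J\|_p^p.
\]
This is the claim. \qed

\section{Proof of Proposition \ref{step}}\label{sec:step}
Let $F$ satisfy \eqref{hyp}, and let $r_0$ be the largest dyadic number not exceeding
$1/(2B^2)$. If $\delta\ge r_0^m$, the desired estimate follows from Minkowski's and
H\"older's inequalities. Otherwise, choose a dyadic $r_1\le r_0$ with
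$(r_1/2)^m<\delta\le r_1^m$.

\subsection{Decomposition}
As in \cite{KLO}, we decompose according to the size of the lower derivatives. Using
the cutoffs
\[
\mu_{s,r}(\zeta)=\prod_{j=1}^{m-1}\beta\big(r^{j-m}\phi_\zeta^{(j)}(s)\big),
\]
set $F^{r_1}_s=\mu_{s,r_1}(D)F_s$ and $F_s^r=(\mu_{s,r}-\mu_{s,r/2})(D)F_s$ for dyadic
$r\in(r_1,r_0]$. Then
\[
F_s=(1-\mu_{s,r_0})(D)F_s+\sum_{r_1\le r\le r_0}F_s^r,
\]
and each term has $L^p$ norm $\lesssim\|F_s\|_p$. On the Fourier support of the first
term, $\max_{1\le j<m}|\phi_\zeta^{(j)}(s)|\ge r_0^{m-1}$, so the case $m-1$ of
Theorem \ref{local} disposes of it. It is thus enough to show
\begin{equation}\label{goal}
\Big\|\int_IF_s^r\,ds\Big\|_p\lesssim r^\eta\delta^{1/p}\|F\|_p,
\qquad r_1\le r\le r_0,
\end{equation}
with $\eta>0$ from Theorem \ref{dec}, and to sum a geometric series.

\subsection{Proof of \eqref{goal}}
Let $s\in J\in\cP(r)$ and $\zeta\in\supp\widehat{F^r_s}$. Then
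$|\phi_\zeta^{(j)}(s)|\le2r^{m-j}<B^{-1}$ for $0\le j<m$, so \eqref{hyp} forces
$|\phi_\zeta^{(m)}(s)|\ge B^{-1}$. Hence $\zeta\in\Lambda(s,r,B)$, and by \eqref{move}
\begin{equation}\label{inJ}
\zeta\in\Lambda(s',r,3B)\qquad\text{for all }s'\in J.
\end{equation}
In particular, Theorem \ref{dec} applies to the functions $\int_JF^r_s\,ds$. It
reduces \eqref{goal} to
\begin{equation}\label{oneJ}
\Big\|\int_JF_s^r\,ds\Big\|_p^p\lesssim r^{p-1}\,\frac{\delta}{r^m}\int_J\|F^r_s\|_p^p\,ds.
\end{equation}

For $r=r_1$ we have $\delta\sim r^m$, and \eqref{oneJ} is H\"older's inequality. For
$r>r_1$, write $s=a_J+rv$ and replace $G$ by the curve $v\mapsto r^{-m}G(a_J+rv)$,
$v\in I$. This replaces $\phi_\zeta$ by
$\tilde\phi_\zeta(v)=r^{-m}\phi_\zeta(a_J+rv)$. For $\zeta\in\supp\widehat{F^r_s}$ we have
\[
|\tilde\phi_\zeta(v)|\le\delta r^{-m},\qquad
\max_{1\le j<m}|\tilde\phi^{(j)}_\zeta(v)|\ge2^{-m},\qquad
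\|\tilde\phi_\zeta\|_{C^m}\le3B.
\]
The second inequality holds because $\mu_{s,r}=\mu_{s,r/2}=1$ wherever it fails, and
the third follows from \eqref{inJ}. We may therefore apply the case $m-1$ of Theorem
\ref{local} to $v\mapsto F^r_{a_J+rv}$, with $\delta r^{-m}$ in place of $\delta$.
Since $ds=r\,dv$, the result is \eqref{oneJ}. \qed

\section{Proof of Theorem \ref{main}}\label{sec:main}
Constants may now depend on $\gamma,\psi,\chi$. Let $P_0=\beta(|D_x|)$ and
$P_k=\beta(2^{-k}|D_x|)-\beta(2^{1-k}|D_x|)$, $k\ge1$, be Littlewood--Paley operators
in $x\in\R^d$. We write $\Pi_k$ for the corresponding operators in all $d+1$ variables.

\subsection{Summation of the dyadic pieces}
Fix $w\in\mathcal S(\R)$ with $\supp\widehat w\subset[-1,1]$ and $|w|\ge1$ on $[1,2]$.
For $f$ defined on $\R^d\times I$, put
\[
T_kf=\int_IF_s\,ds,\qquad F_s(x,t)=w(t)(P_kf)(x-t\gamma(s),s).
\]
Clearly $\|F\|_p\lesssim\|f\|_p$. If $k\ge1$, then $|\xi|\sim2^k$ and
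$|\tau+\gamma(s)\cdot\xi|\le1$ for $\zeta=(\xi,\tau)\in\supp\widehat{F_s}$. By
\eqref{nondeg}, the conditions \eqref{hyp} hold with $G=2^{-k}(\gamma,1)$, $m=d$,
$\delta=2^{-k}$, and $B$ depending only on $\gamma$. Theorem \ref{local} gives
\begin{equation}\label{Tk}
\|T_kf\|_p\lesssim2^{-k/p}\|f\|_p,\qquad2d<p<\infty,
\end{equation}
first for bounded $f$ with compact support and then by density. The case $k=0$ is
trivial. These estimates can be summed without loss.

\begin{prop}\label{sum}
For $2d<p<\infty$,
\[
\Big\|\sum_{k\ge0}2^{k/p}|T_kf_k|\Big\|_p^p\lesssim\sum_{k\ge0}\|f_k\|_p^p.
\]
\end{prop}

\begin{proof}
Fix $p_0$ with $\max(2d,p/2)<p_0<p$, and put $\theta=1/p_0-1/p$ and
$g_k=2^{k/p}T_kf_k$. We first show that
\begin{equation}\label{bilinear}
\|g_kg_j\|_{p/2}\lesssim2^{-\theta(j-k)}\|f_k\|_p\|f_j\|_p,\qquad k\le j.
\end{equation}
Tile $\R^{d+1}$ by cubes $Q$ of side $2^{-k}$, and define
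\[
Ag=\sum_Q1_Q\Big(\frac1{|Q|}\int_Q|g|^{p_0}\Big)^{1/p_0},\qquad
g^*=\sum_Q1_Q\sup_Q|g|.
\]
By H\"older's inequality, $\|g_kg_j\|_{p/2}\le\|g_k^*\|_p\|Ag_j\|_p$. Since
$\widehat{g_k}$ is supported in a ball of radius $O(2^k)$, we have
$g_k^*\lesssim|g_k|*2^{k(d+1)}(1+2^k|\cdot|)^{-d-2}$, so that
$\|g_k^*\|_p\lesssim\|f_k\|_p$ by \eqref{Tk}. For the other factor we use the bounds
\begin{equation}\label{two}
\|AT_jf\|_{p_0}\lesssim2^{-j/p_0}\|f\|_{p_0},\qquad
\|AT_jf\|_\infty\lesssim2^{-(j-k)/p_0}\|f\|_\infty.
\end{equation}
The first is \eqref{Tk}. To see the second, let $|f|\le1$, let $Q$ have center
$(x_0,t_0)$, and set
\[
E=\{(y,s)\in\R^d\times I:|y-x_0+t_0\gamma(s)|\le C2^{-k}\}.
\]
As $|E|\lesssim2^k|Q|$, \eqref{Tk} gives $\int_Q|T_j(f1_E)|^{p_0}\lesssim2^{k-j}|Q|$.
If $C$ is large, then $|x-t\gamma(s)-y|\ge2^{-k}$ for $(x,t)\in Q$ and
$(y,s)\notin E$. The decay of the kernel of $P_j$ then gives
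$|T_j(f1_{E^c})|\lesssim2^{k-j}$ on $Q$. This proves \eqref{two}. Marcinkiewicz
interpolation for the sublinear operator $AT_j$ yields
$\|AT_jf\|_p\lesssim2^{-j/p}2^{-\theta(j-k)}\|f\|_p$, and \eqref{bilinear} follows.

We conclude by a device familiar from refined Sobolev and Strichartz inequalities
(see, e.g., \cite{KV}). For an integer $N\ge p$ we have
$(\sum_k|g_k|)^p\le(\sum_k|g_k|^{p/N})^N$. Expanding the power and using H\"older's
inequality, \eqref{Tk}, and \eqref{bilinear}, we get
\begin{align*}
\Big\|\sum_k|g_k|\Big\|_p^p
&\lesssim\sum_{k_1\le\dots\le k_N}
\Big(\|g_{k_1}g_{k_N}\|_{p/2}\prod_{1<i<N}\|g_{k_i}\|_p\Big)^{p/N}\\
&\lesssim\sum_{k_1\le\dots\le k_N}2^{-\theta p(k_N-k_1)/N}\sum_{i=1}^N\|f_{k_i}\|_p^p
\lesssim\sum_k\|f_k\|_p^p.
\end{align*}
The last step holds because, once $k_i$ is fixed, at most $(2l+1)^N$ tuples satisfy
$k_N-k_1=l$.
\end{proof}

\subsection{Proof of \eqref{sob} for $\alpha\le1-1/p$}
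Bessel kernels of positive order are integrable, so we may take $\alpha=1-1/p$. The
case $p=1$ is then Fubini's theorem. Let $1<p<2d/(2d-1)$, so that $2d<p'<\infty$ and
$\alpha=1/p'$. Put $u_k=P_k\fR f$. A change of variables shows that
\[
\int u_k\,h\,dx\,ds=\int f\,\frac{\chi}{w}\,T_k(\psi h)\,dx\,dt .
\]
By duality, Proposition \ref{sum} with the exponent $p'$ gives
\begin{equation}\label{xreg}
\sum_k2^{k\alpha p}\|u_k\|_p^p\lesssim\|f\|_p^p.
\end{equation}

To include the variable $s$, write $\fR=\fR[\psi,\chi]$ and note that
\[
\partial_s\fR[\psi,\chi]f=\fR[\psi',\chi]f+\sum_{i=1}^d\partial_{x_i}\fR[\psi\gamma_i',t\chi]f.
\]
The estimate \eqref{xreg} holds for each of the transforms on the right. By
Bernstein's inequality in $x$, it therefore remains true with $\|u_k\|_p$ replaced by
$b_k=\|u_k\|_p+2^{-k}\|\nabla_{x,s}u_k\|_p$. Since
$\|\Pi_ju_k\|_p\lesssim\min(1,2^{k-j})b_k$, we have
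\[
2^{j\alpha}\|\Pi_j\fR f\|_p\lesssim
\sum_k\min\big(2^{\alpha(j-k)},2^{(1-\alpha)(k-j)}\big)2^{k\alpha}b_k.
\]
As $0<\alpha<1$, Young's inequality gives
$\sum_j2^{j\alpha p}\|\Pi_j\fR f\|_p^p\lesssim\|f\|_p^p$. Now \eqref{sob} follows from
the classical embedding $B^\alpha_{p,p}\subset L^p_\alpha$ \cite[Chapter 6]{BL}, that is,
\[
\|u\|_{L^p_\alpha}^p\lesssim\sum_{j\ge0}2^{j\alpha p}\|\Pi_ju\|_p^p,\qquad1<p\le2.
\]

\subsection{Necessity of $\alpha\le1-1/p$}
We use a variant of the example in \cite{PS06,KLO}. Suppose that \eqref{sob} holds;
we may assume $\alpha>0$. Choose $t_0$ with $\chi(t_0)\ne0$ and a nonzero
$h\in\mathcal S(\R^d)$ with $\supp\widehat h\subset\{1\le|\xi|\le2\}$. For large
$\lambda$ let
\[
f(x,t)=h(\lambda x)e^{-\lambda^2(t-t_0)^2},
\]
so that $\|f\|_p\sim\lambda^{-(d+1)/p}$. We have
\[
\lambda\,\fR f\big(\lambda^{-1}y-t_0\gamma(s),s\big)
=\psi(s)\int h(y+v\gamma(s))e^{-v^2}\chi(t_0+v/\lambda)\,dv.
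\]
As $\lambda\to\infty$, this converges pointwise to a function whose Fourier transform
in $y$ is $\sqrt\pi\,\chi(t_0)\psi(s)\widehat h(\xi)e^{-(\gamma(s)\cdot\xi)^2/4}$. The
limit is not zero, so $\|\fR f\|_p\gtrsim\lambda^{-1-d/p}$ by Fatou's lemma. On the
other hand, $|\xi|\ge\lambda$ on the Fourier support of $\fR f$, whence
\[
\|\fR f\|_p\le\sum_{2^{j+1}\ge\lambda}\|\Pi_j\fR f\|_p
\lesssim\lambda^{-\alpha}\|\fR f\|_{L^p_\alpha}
\lesssim\lambda^{-\alpha-(d+1)/p}.
\]
Letting $\lambda\to\infty$, we obtain $\alpha\le1-1/p$. This completes the proof of
Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BGHS} D. Beltran, S. Guo, J. Hickman, and A. Seeger,
\emph{Sobolev improving for averages over curves in $\mathbf R^4$},
Adv. Math. \textbf{393} (2021); arXiv:2102.08806.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om,
\emph{Interpolation spaces. An introduction}, Springer, 1976.

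\bibitem{BD} J. Bourgain and C. Demeter,
\emph{The proof of the $\ell^2$ decoupling conjecture},
Ann. of Math. \textbf{182} (2015), 351--389.

\bibitem{BDG} J. Bourgain, C. Demeter, and L. Guth,
\emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees
higher than three}, Ann. of Math. \textbf{184} (2016), 633--682.

\bibitem{CHLMRY} B. Cook, K. Hughes, Z. K. Li, A. Mudgal, O. Robert, and P.-L. Yung,
\emph{A decoupling interpretation of an old argument for Vinogradov's Mean Value
Theorem}, arXiv:2207.01097.

\bibitem{GGW} S. Gan, S. Guo, and H. Wang,
\emph{A restricted projection problem for fractal sets in $\R^n$}, arXiv:2211.09508.

\bibitem{GS} A. Greenleaf and A. Seeger,
\emph{Oscillatory and Fourier integral operators with degenerate canonical relations},
Publ. Mat., extra volume (2002), 93--141.

\bibitem{GGPRY} P. T. Gressman, S. Guo, L. B. Pierce, J. Roos, and P.-L. Yung,
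\emph{Reversing a philosophy: from counting to square functions and decoupling},
arXiv:1906.05877.

\bibitem{GLYZ} S. Guo, Z. K. Li, P.-L. Yung, and P. Zorin-Kranich,
\emph{A short proof of $\ell^2$ decoupling for the moment curve}, arXiv:1912.09798.

\bibitem{GMW} L. Guth, D. Maldague, and H. Wang,
\emph{Improved decoupling for the parabola}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem{GSW} L. Guth, N. Solomon, and H. Wang,
\emph{Incidence estimates for well spaced tubes},
Geom. Funct. Anal. \textbf{29} (2019).

\bibitem{JO} S. Jeon and C. Oh,
\emph{Positive measure for restricted projections along smooth non-degenerate curves},
arXiv:2608.21822.

\bibitem{KV} R. Killip and M. Visan,
\emph{Nonlinear Schr\"odinger equations at critical regularity},
Evolution equations, Clay Math. Proc. \textbf{17}, Amer. Math. Soc., 2013.

\bibitem{KLO} H. Ko, S. Lee, and S. Oh,
\emph{Sharp Sobolev regularity of restricted X-ray transforms},
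arXiv preprint, November 2021.

\bibitem{KLO2} H. Ko, S. Lee, and S. Oh,
\emph{Sharp smoothing properties of averages over curves},
Forum Math. Pi \textbf{11} (2023).

\bibitem{PRS} M. Pramanik, K. M. Rogers, and A. Seeger,
\emph{A Calder\'on--Zygmund estimate with applications to generalized Radon transforms
and Fourier integral operators}, Studia Math. \textbf{202} (2011), 1--15.

\bibitem{PS06} M. Pramanik and A. Seeger,
\emph{$L^p$ Sobolev regularity of a restricted X-ray transform in $\R^3$},
Harmonic analysis and its applications, Yokohama Publ., 2006.

\bibitem{PS07} M. Pramanik and A. Seeger,
\emph{$L^p$ regularity of averages over curves and bounds for associated maximal
operators}, Amer. J. Math. \textbf{129} (2007), 61--103.

\bibitem{TVV} T. Tao, A. Vargas, and L. Vega,
\emph{A bilinear approach to the restriction and Kakeya conjectures},
J. Amer. Math. Soc. \textbf{11} (1998), 967--1000.

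\bibitem{W} T. Wolff,
\emph{Local smoothing type estimates on $L^p$ for large $p$},
Geom. Funct. Anal. \textbf{10} (2000), 1237--1288.

\end{thebibliography}

\end{document}
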